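\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{A Short Proof of Bulk Universality\\ for Unitary Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Poplavskyi's theorem on bulk universality for
unitary matrix models with a $C^2$ potential whose third derivative is locally
bounded. The $n$-th orthonormal function solves a linear differential equation
of first order. Freezing its coefficients produces a $\sin$-kernel, and the
reproducing property determines the frequency. Apart from the weak convergence
of the eigenvalue distribution, only textbook facts on polynomials orthogonal
on the unit circle are used.
\medskip

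{\em Key words}: unitary matrix models, universality, orthogonal polynomials on
the unit circle.
\smallskip

{\em Mathematics Subject Classification 2020}: 60B20, 42C05.
\end{abstract}

\section{Introduction}

Let $V:[-1,1]\to\mathbb R^+$ be continuous. The unitary matrix model with
potential $V$ is the probability measure on $U(n)$ whose density with respect to
the Haar measure is proportional to $\exp\{-n\operatorname{Tr}V((U+U^*)/2)\}$.
We abbreviate $V(\cos\lambda)$ to $V(\lambda)$, so that from now on $V$ is
$2\pi$-periodic. The arguments $\lambda_j\in[-\pi,\pi]$ of the eigenvalues then
have the joint density (see \cite{Me})
\begin{equation}\label{PDef}
p_n(\lambda_1,\dots,\lambda_n)=Z_n^{-1}\prod_{j<k}
|e^{i\lambda_j}-e^{i\lambda_k}|^2\prod_{j=1}^n e^{-nV(\lambda_j)}.
\end{equation}
Write $p_l^{(n)}$ for the $l$-th marginal of \eqref{PDef} and put
$\rho_n=p_1^{(n)}$. The global regime is described in \cite{Kol} (see also
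\cite[Theorem 1.1]{Pop}). We need only the following part of that description,
which defines the limiting density.

\begin{thm}\label{WC}
If $V\in C^2(-\pi,\pi)$, then there is a probability density $\rho$ on
$[-\pi,\pi]$ such that for every interval $I\subset[-\pi,\pi]$
\begin{equation}\label{Weak}
\lim_{n\to\infty}\int_I\rho_n(\lambda)\,d\lambda=\int_I\rho(\lambda)\,d\lambda .
\end{equation}
\end{thm}

Let $\sigma$ be the support of $\rho$. Its points with $\rho>0$ form the bulk of
the spectrum, and universality at such a point $\lambda_0$ means that
\begin{equation}\label{UC}
\lim_{n\to\infty}\rho_n^{-l}(\lambda_0)\,
p_l^{(n)}\Big(\lambda_0+\frac{x_1}{n\rho_n(\lambda_0)},\dots,
\lambda_0+\frac{x_l}{n\rho_n(\lambda_0)}\Big)
=\det\Big\{\frac{\sin\pi(x_j-x_k)}{\pi(x_j-x_k)}\Big\}_{j,k=1}^l .
\end{equation}
For $V=0$ this is due to Dyson \cite{Dy}, and linear potentials are treated in
\cite{Jo}. For Hermitian models there are several methods. Pastur and Shcherbina
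\cite{PS97,PS08} derive and solve a nonlinear integro-differential equation for
the limiting kernel. In \cite{DKMVZ,MM} the asymptotics of orthogonal
polynomials are found from a Riemann--Hilbert or a $\bar\partial$ problem. Levin
and Lubinsky \cite{LL} require less smoothness. They use the theory of entire
functions of exponential type together with the asymptotics of Christoffel
functions \cite{To}, which rest on weighted potential theory. For unitary models
with a general potential, \eqref{UC} was proved by Poplavskyi \cite{Pop} by the
first of these methods. Our purpose is to prove his theorem without any of these
tools.

Integrals without limits are taken over $[-\pi,\pi]$. Let $P_k^{(n)}(\lambda)$,
$k\ge0$, be the polynomials in $e^{i\lambda}$ of degree $k$ which are
orthonormal with the weight $w=e^{-nV}$, and set
\[
\psi_k^{(n)}=P_k^{(n)}w^{1/2},\qquad
K_n(\lambda,\mu)=\sum_{k=0}^{n-1}\psi_k^{(n)}(\lambda)\overline{\psi_k^{(n)}(\mu)} .
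\]
Then (see \cite{Me})
\begin{equation}\label{Det}
p_l^{(n)}(\lambda_1,\dots,\lambda_l)=\frac{(n-l)!}{n!}
\det\{K_n(\lambda_j,\lambda_k)\}_{j,k=1}^l,
\end{equation}
and orthonormality gives
\begin{equation}\label{Repr}
\int|K_n(\mu,\lambda)|^2\,d\mu=K_n(\lambda,\lambda)=n\rho_n(\lambda).
\end{equation}
In terms of the function
\[
u(\lambda)=e^{-in\lambda/2}\psi_n^{(n)}(\lambda),\qquad \int|u|^2\,d\lambda=1,
\]
the Christoffel--Darboux formula \cite[\S 11.4]{Sz} reads
\begin{equation}\label{CD}
K_n(\lambda,\mu)=e^{in(\lambda-\mu)/2}\,
\frac{u(\lambda)\overline{u(\mu)}-\overline{u(\lambda)}u(\mu)}
{e^{i(\lambda-\mu)}-1}.
\end{equation}
The result to be proved is \cite[Theorem 1.2]{Pop}.

\begin{thm}\label{Main}
Let $V\in C^2(-\pi,\pi)$, and suppose that on some interval $(a,b)\subset\sigma$
\begin{equation}\label{Cond}
|V'''(\lambda)|\le C_1,\qquad \rho(\lambda)\ge C_2>0 .
\end{equation}
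If $d>0$ and $\lambda_0\in[a+d,b-d]$, then
\begin{multline}\label{LimK}
\lim_{n\to\infty}\frac1{K_n(\lambda_0,\lambda_0)}
K_n\Big(\lambda_0+\frac{x}{K_n(\lambda_0,\lambda_0)},
\lambda_0+\frac{y}{K_n(\lambda_0,\lambda_0)}\Big)\\
=e^{i(x-y)/2\rho(\lambda_0)}\,\frac{\sin\pi(x-y)}{\pi(x-y)} .
\end{multline}
The convergence is uniform in $\lambda_0\in[a+d,b-d]$ and in $(x,y)$ from any
compact subset of $\mathbb R^2$.
\end{thm}

\begin{rema}
The exponential factors cancel in the determinant \eqref{Det}, so \eqref{LimK}
implies \eqref{UC}. The value $\rho(\lambda_0)$ refers to the continuous version
of the density, which exists by Theorem \ref{Density} below.
\end{rema}

The proof starts from a linear differential equation for $u$. Equations of this
kind go back to Shohat \cite{Sh}, and Bonan and Clark \cite{BC} used them to
bound Freud polynomials. Their form on the circle, and the derivation we follow,
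are due to Ismail and Witte \cite{IW}. The work closest to ours in method is that
of Kanzieper and Freilikher \cite{KF}, who obtain the $\sin$-kernel for Hermitian
models from such an equation, given the limiting behaviour of the recurrence
coefficients. The point of the present paper is that the coefficients of the
equation need not be computed. They are uniformly Lipschitz, and everything else
that we need about them follows from \eqref{Repr} and \eqref{Weak}. The
reproducing property also serves to identify the limit in \cite{LL}.

As in \cite{Pop}, we first establish the uniform convergence of $\rho_n$.

\begin{thm}\label{Density}
Let the hypotheses of Theorem \ref{Main} hold, and let $J\subset(a,b)$ be a
closed interval. Then there is a constant $C$ such that for all large $n$
\begin{equation}\label{Bounds}
|\psi_n^{(n)}(\lambda)|\le C,\qquad|\rho_n'(\lambda)|\le C,\qquad\lambda\in J.
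\end{equation}
The density $\rho$ has a version which is Lipschitz on $J$, and $\rho_n$
converges to it uniformly on $J$.
\end{thm}

\section{Proof of Basic Results}

Fix $0<d\le(b-a)/2$ and put $J_m=[a+md/4,\,b-md/4]$, so that
$J_1\supset J_2\supset J_3\supset[a+d,b-d]$. The letters $C,c$ stand for
positive constants which do not depend on $n$, on the points considered, or on
the parameter $T$ below. Constants $C_T$ may depend on $T$.

By \eqref{CD},
\begin{equation}\label{kDef}
\frac1nK_n\Big(\lambda+\frac tn,\lambda\Big)=e^{i(n-1)t/2n}\,k(\lambda,t),\qquad
k(\lambda,t)=\frac{\Im\big(u(\lambda+t/n)\overline{u(\lambda)}\big)}{n\sin(t/2n)},
\end{equation}
and \eqref{Repr} becomes
\begin{equation}\label{kNorm}
\int_{-\pi n}^{\pi n}k^2(\lambda,t)\,dt=k(\lambda,0)=\rho_n(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Density}]
Since $d$ is arbitrary, we may take $J=J_2$. The three lemmas below are proved in
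the last section.

\begin{lem}\label{ODE}
On $J_1$ we have
\begin{equation}\label{Eq}
u'=n(\alpha u+\beta\bar u),\qquad\Re\alpha=0,
\end{equation}
where the functions $\alpha=\alpha_n(\lambda)$ and $\beta=\beta_n(\lambda)$ are
bounded and Lipschitz, uniformly in $n$.
\end{lem}

Let $A=A(\lambda)$ be the real-linear map $v\mapsto\alpha v+\beta\bar v$ of
$\mathbb C$, so that $u'=nAu$. Since $\bar\alpha=-\alpha$,
\begin{equation}\label{Square}
A^2v=-\Delta v,\qquad\Delta=|\alpha|^2-|\beta|^2 .
\end{equation}
Put $\omega=\sqrt\Delta$. For the moment this number may be zero or imaginary,
and $\sin\omega t/\omega t$ means $1$ if $\omega t=0$. Letting $t\to0$ in
\eqref{kDef}, we find
\begin{equation}\label{Form}
\rho_n=2\Im(Au\cdot\bar u)=2\Im(\alpha|u|^2+\beta\bar u^2).
\end{equation}
On the scale $1/n$ the equation \eqref{Eq} has almost constant coefficients, and
this gives the shape of the kernel.

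\begin{lem}\label{Freeze}
Let $T>0$ and $n\ge4T/d$. Then for $\lambda\in J_2$ and $|t|\le T$
\begin{equation}\label{Sinc}
\Big|k(\lambda,t)-\rho_n(\lambda)\frac{\sin\omega(\lambda)t}{\omega(\lambda)t}\Big|
\le\frac{C_T}{n}\,|u(\lambda)|^2 .
\end{equation}
\end{lem}

A small or imaginary frequency would make the integral in \eqref{kNorm} too
large. This leads to

\begin{lem}\label{Positive}
For all large $n$ we have $\Delta\ge c$ on $J_2$.
\end{lem}

Now differentiate \eqref{Form}. By \eqref{Square}, almost everywhere on $J_1$,
\[
\rho_n'=2\Im(A'u\cdot\bar u)+2n\,\Im\big(-\Delta|u|^2+|Au|^2\big)
=2\Im(A'u\cdot\bar u).
\]
Hence
\begin{equation}\label{DRho}
|\rho_n'|\le C|u|^2\quad\text{on }J_1 .
\end{equation}
Both $|u|^2$ and $\rho_n$ are probability densities, so
\[
\max_{J_1}\rho_n\le|J_1|^{-1}\int_{J_1}\rho_n\,d\lambda
+\int_{J_1}|\rho_n'|\,d\lambda\le C .
\]
(An analogue of \eqref{DRho} is used in the same way in \cite{Pop}.) On the other
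hand, $\rho_n\ge0$ and $\alpha$ is imaginary. Thus \eqref{Form} and Lemma
\ref{Positive} give, on $J_2$,
\[
\rho_n\ge2(|\alpha|-|\beta|)|u|^2=\frac{2\Delta}{|\alpha|+|\beta|}\,|u|^2\ge c|u|^2 .
\]
This proves the first bound in \eqref{Bounds}, and the second follows from
\eqref{DRho}. By the Arzel\`a--Ascoli theorem, $\{\rho_n\}$ is precompact in
$C(J_2)$. Each of its limit points is Lipschitz and, by \eqref{Weak}, equals
$\rho$ almost everywhere. Theorem \ref{Density} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
It remains to find the frequency $\omega$. Let $\lambda\in J_3$, $T>0$, and let
$n$ be large. From \eqref{kDef} and \eqref{Bounds},
\[
|k(\lambda,t)|\le C\,|u(\lambda+t/n)|\,|t|^{-1},\qquad0<|t|\le\pi n .
\]
For $|t|\le nd/4$ the point $\lambda+t/n$ lies in $J_2$, where $u$ is bounded.
For the other $t$ we use $\int_{-\pi n}^{\pi n}|u(\lambda+t/n)|^2dt=n$. This
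yields
\[
\int_{T\le|t|\le\pi n}k^2(\lambda,t)\,dt\le\frac CT+\frac Cn .
\]
Moreover, since $\omega\ge c$,
\[
\Big|\int_{-T}^T\Big(\frac{\sin\omega t}{\omega t}\Big)^2dt-\frac\pi\omega\Big|
\le\frac CT .
\]
Inserting \eqref{Sinc} and these two estimates into \eqref{kNorm}, we obtain
\[
\Big|\rho_n(\lambda)-\frac{\pi\rho_n^2(\lambda)}{\omega(\lambda)}\Big|
\le\frac CT+\frac{C_T}n .
\]
Multiply by $\omega/\rho_n$, which is bounded by Theorem \ref{Density} and
\eqref{Cond}. Let first $n\to\infty$ and then $T\to\infty$. We get
$\omega\to\pi\rho$ uniformly on $J_3$. Therefore, by \eqref{Sinc},
\[
k(\lambda,t)\to\frac{\sin\pi\rho(\lambda)t}{\pi t}
\]
uniformly for $\lambda\in J_3$ and bounded $t$. Finally, take in \eqref{kDef}
\[
\lambda=\lambda_0+\frac{y}{n\rho_n(\lambda_0)},\qquad
t=\frac{x-y}{\rho_n(\lambda_0)},
\]
and divide by $\rho_n(\lambda_0)$. Since $\rho_n\to\rho\ge C_2$ uniformly on
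$J_3$ and $\rho$ is Lipschitz there, we arrive at \eqref{LimK} with the stated
uniformity.
\end{proof}

\begin{rema}
The rate $|\rho_n-\rho|\le Cn^{-2/9}$ of \cite[Theorem 1.4]{Pop} was not needed,
but it also follows. The quantitative form of Theorem \ref{WC} used in
\cite{Pop} is
$|\int\phi\,(\rho_n-\rho)\,d\lambda|\le
C(\|\phi\|_2\|\phi'\|_2\,n^{-1}\ln n)^{1/2}$.
Take for $\phi$ a bump of width $\varepsilon$ and integral $1$. By
\eqref{Bounds},
$|\rho_n-\rho|\le C\varepsilon+C\varepsilon^{-1}(n^{-1}\ln n)^{1/2}$ on $J_3$,
and the best choice of $\varepsilon$ gives the bound $C(n^{-1}\ln n)^{1/4}$.
\end{rema}

\section*{Auxiliary Results for Theorem \ref{Main}}

\begin{proof}[Proof of Lemma \ref{ODE}]
Write $P=P_n^{(n)}$, and let $\mathcal P$ be the span of $e^{ik\lambda}$,
$0\le k<n$. This space is invariant under differentiation, is orthogonal to $P$
in $L_2(w)$, and contains $R=P'-inP$. Hence
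\begin{equation}\label{Ort}
\int R\,\overline Q\,w\,d\mu=\int(P\overline Q)'\,w\,d\mu\quad(Q\in\mathcal P),
\qquad\int(|P|^2)'\,w\,d\mu=2\Re(in)=0 .
\end{equation}
We assume here that $V'$ is bounded on $(-\pi,\pi)$, as is done in the proof in
\cite{Pop}. The case where $V'$ is unbounded near $\pm\pi$ is settled in Remark
\ref{Local}. Integration by parts turns \eqref{Ort} into
\[
\int R\,\overline Q\,w\,d\mu=n\int V'P\,\overline Q\,w\,d\mu,\qquad
\int V'|u|^2\,d\mu=0 .
\]
Expand $R$ in the basis $P_0^{(n)},\dots,P_{n-1}^{(n)}$. Since
$\int K_n(\lambda,\mu)\psi_n^{(n)}(\mu)\,d\mu=0$, the result can be written as
\[
R(\lambda)w^{1/2}(\lambda)
=n\int K_n(\lambda,\mu)\big(V'(\mu)-V'(\lambda)\big)\psi_n^{(n)}(\mu)\,d\mu .
\]
We substitute this and \eqref{CD} into the identity
$u'=\frac n2(i-V')u+e^{-in\lambda/2}Rw^{1/2}$ and obtain
$u'=n(\alpha u+\beta\bar u)$ with
\begin{equation}\label{Coef}
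\begin{gathered}
\alpha(\lambda)=\frac{i-V'(\lambda)}2+\int D(\lambda,\mu)|u(\mu)|^2\,d\mu,\qquad
\beta(\lambda)=-\int D(\lambda,\mu)u^2(\mu)\,d\mu,\\
D(\lambda,\mu)=\frac{V'(\mu)-V'(\lambda)}{e^{i(\lambda-\mu)}-1}.
\end{gathered}
\end{equation}
As $\Re(e^{is}-1)^{-1}=-1/2$, we have $\Re\alpha=-\frac12\int V'|u|^2d\mu=0$.

The kernel $D$ does not depend on $n$, and $\int|u|^2d\mu=1$. So it suffices to
check that $D$ is bounded and Lipschitz in $\lambda\in J_1$, uniformly in
$\mu\in(-\pi,\pi)$. If $\mu\notin(a,b)$, its denominator is bounded away from
zero. If $\mu\in(a,b)$, then
\[
D(\lambda,\mu)=-\frac{\lambda-\mu}{e^{i(\lambda-\mu)}-1}
\int_0^1V''\big(\mu+s(\lambda-\mu)\big)\,ds .
\]
The first factor is smooth because $|\lambda-\mu|\le2\pi-d/4$, and $V''$ is
bounded and Lipschitz on $(a,b)$ by \eqref{Cond}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Freeze}]
The function $v(t)=u(\lambda+t/n)$ solves $v'=A(\lambda+t/n)v$ for $|t|\le T$.
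Gronwall's inequality gives $|v(t)|\le C_T|u(\lambda)|$. Since $A$ is Lipschitz,
$|v'(t)-A(\lambda)v(t)|\le C_T|t|\,|u(\lambda)|/n$, and variation of constants
yields
\[
|v(t)-e^{tA(\lambda)}u(\lambda)|\le C_T\,t^2|u(\lambda)|/n .
\]
By \eqref{Square}, $e^{tA}u=u\cos\omega t+Au\,\omega^{-1}\sin\omega t$, where
both scalar coefficients are real. Multiply by $2\overline{u(\lambda)}/t$ and
take the imaginary part. The cosine term drops out, and \eqref{kDef},
\eqref{Form} give
\[
\Big|\frac{\sin(t/2n)}{t/2n}\,k(\lambda,t)
-\rho_n(\lambda)\frac{\sin\omega t}{\omega t}\Big|\le\frac{C_T}n|u(\lambda)|^2 .
\]
The reciprocal of the factor in front of $k$ differs from $1$ by at most
$C_Tn^{-2}$. Also $|\omega|\le C$, and $\rho_n\le C|u|^2$ by \eqref{Form}. This
proves \eqref{Sinc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Positive}]
Put $T=5/C_2$. By Lemma \ref{ODE}, $\Delta$ is Lipschitz uniformly in $n$. Hence
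$J_2$ can be divided into finitely many intervals, independent of $n$, on each of
which $\Delta$ varies by at most $T^{-2}/2$. It is enough to show that, for large
$n$, each such interval $I$ contains a point with $\Delta>T^{-2}$.

By \eqref{Weak} and \eqref{Cond},
\[
\lim_{n\to\infty}\int_I\big(\rho_n-n^{-1/2}|u|^2\big)\,d\lambda\ge C_2|I| .
\]
So for large $n$ there is $\lambda\in I$, depending on $n$, with
\[
\rho_n(\lambda)\ge C_2/2+n^{-1/2}|u(\lambda)|^2 .
\]
At this point the right-hand side of \eqref{Sinc} is at most
$C_Tn^{-1/2}\rho_n(\lambda)$. Suppose that $\Delta(\lambda)\le T^{-2}$. Then for
$|t|\le T$ the number $\omega t$ is imaginary or lies in $[-1,1]$, and in both
cases $\sin\omega t/\omega t\ge\sin1>1/2$. For large $n$ we get
$k(\lambda,t)\ge\rho_n(\lambda)/2$ on $[-T,T]$, and \eqref{kNorm} gives
\[
\rho_n(\lambda)\ge\frac T2\,\rho_n^2(\lambda)\ge\frac54\,\rho_n(\lambda),
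\]
which is impossible.
\end{proof}

\begin{rema}\label{Local}
Read literally, the condition $V\in C^2(-\pi,\pi)$ allows $V'$ to be unbounded
near $\pm\pi$. Only Lemma \ref{ODE} is affected, and we now show that it needs no
smoothness at all outside $(a,b)$.

Let $\chi$ be a real, smooth, periodic function which equals $1$ near $J_1$ and
whose support in $[-\pi,\pi]$ lies inside $(a,b)$. For periodic $F\in C^1$ put
$L(F)=n^{-1}\int F'w\,d\mu$. In \eqref{Ort} we integrate by parts only locally:
\[
L(F)=\int\chi V'Fw\,d\mu+L\big((1-\chi)F\big).
\]
The computation leading to \eqref{Coef} then gives the same formulas with
$\chi V'$ in place of $V'$, plus the terms $L(f_\lambda|q|^2)$ in $\alpha$ and
$-L(f_\lambda q^2)$ in $\beta$, where
\[
q(\mu)=e^{-in\mu/2}P(\mu),\qquad
f_\lambda(\mu)=\frac{1-\chi(\mu)}{e^{i(\lambda-\mu)}-1}.
\]
Again $\Re\alpha=-\frac12L(|P|^2)=0$, and the terms containing $\chi V'$ are
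estimated as before. The function $f_\lambda(\mu)$ is smooth in
$(\lambda,\mu)\in J_1\times\mathbb R$. Thus it remains to prove that
$|L(f|q|^2)|+|L(fq^2)|\le C\|f\|_{C^1}$ for all complex periodic $f\in C^1$. As
$u=qw^{1/2}$, the product rule reduces this to
\begin{equation}\label{Far}
\Big|\int f\,\frac{q'}q\,|u|^2d\mu\Big|+\Big|\int f\,\frac{q'}q\,u^2d\mu\Big|
\le Cn\|f\|_{C^1}.
\end{equation}
Let $z=e^{i\mu}$, and let $z_1,\dots,z_n$ be the zeros of $P$ as a polynomial in
$z$. They lie in the open unit disk \cite[\S 11.4]{Sz}, and
\[
\frac{q'}q=-\frac{in}2+\sum_{j=1}^n\frac{iz}{z-z_j}.
\]
Both $Q_j=P/(z-z_j)$ and $z^{n-1}\overline{Q_j}$ belong to $\mathcal P$, so they
are orthogonal to $P$:
\[
\int\frac{|u|^2}{z-z_j}\,d\mu=0,\qquad\int\frac{z\,u^2}{z-z_j}\,d\mu=0 .
\]
Hence in the $j$-th term we may subtract any constant from $g=zf$ in the first
integral of \eqref{Far}, and from $g=f$ in the second. We subtract $g(\mu_j)$,
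where $e^{i\mu_j}$ is a point of the circle nearest to $z_j$. Since
$|z-e^{i\mu_j}|\le2|z-z_j|$, we have
$|g(\mu)-g(\mu_j)|\le C\|f\|_{C^1}|z-z_j|$. So each of the $n$ terms is at most
$C\|f\|_{C^1}$, and \eqref{Far} follows.
\end{rema}

\end{document}
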